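\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[The sharp inscribed radius estimate]{A maximum principle proof of the sharp inscribed radius estimate for mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Brendle proved that the inscribed radius of a closed, embedded, mean convex solution of mean curvature flow is at least $\frac{1}{(1+\delta) \, H}$ wherever $H$ is large. We derive this theorem, and its counterpart for the outer radius, from the convexity estimate of Huisken and Sinestrari by applying the maximum principle to one explicit two-point function. The derivation uses no integral estimates and no blow-up limits, and it does not assume any earlier noncollapsing theorem.
\end{abstract}
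\maketitle

\section{Introduction}

Let $M$ be a closed manifold of dimension $n$, and let $F: M \times [0,T) \to \mathbb{R}^{n+1}$ be a smooth family of embeddings with $\frac{\partial F}{\partial t} = -H \nu$ and $H>0$. We write $\lambda_1 \leq \hdots \leq \lambda_n$ for the principal curvatures. The inscribed radius at $(x,t)$ is $\frac{1}{\mu(x,t)}$, where
\[\mu(x,t) = \sup_{y \neq x} \frac{2 \, \langle F(x,t)-F(y,t),\nu(x,t) \rangle}{|F(x,t)-F(y,t)|^2}.\]
We give a short proof of the following theorem.

\begin{theorem}[Brendle \cite{Brendle}]
\label{inner}
For every $\delta>0$ there is a constant $C(\delta)$, determined by $\delta$ and the initial hypersurface, such that $\mu \leq (1+\delta) \, H$ at all points where $H \geq C(\delta)$.
\end{theorem}

The same argument controls the outer radius, whose reciprocal is
\[\rho(x,t) = \max \bigg \{ 0, \, \sup_{y \neq x} \frac{2 \, \langle F(y,t)-F(x,t),\nu(x,t) \rangle}{|F(x,t)-F(y,t)|^2} \bigg \}.\]

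\begin{theorem}[Brendle \cite{Brendle}]
\label{outer}
For every $\delta>0$ there is a constant $C(\delta)$, determined by $\delta$ and the initial hypersurface, such that $\rho \leq \delta \, H$ at all points where $H \geq C(\delta)$.
\end{theorem}

Nothing is lost by assuming $H>0$ rather than $H \geq 0$. In the latter case $H$ becomes positive immediately, so one may start at a small positive time and take $C(\delta)$ larger than all earlier values of $H$.

We recall what is known. A bound for $\frac{\mu}{H}$ with a non-sharp constant follows from the work of White \cite{White1}, \cite{White2} and of Sheng and Wang \cite{Sheng-Wang}. Andrews \cite{Andrews} proved such a bound by a two-point maximum principle. Brendle reached the sharp constant by combining Andrews' bound and the convexity estimate with two distributional inequalities for the nonsmooth function $\mu$, followed by $L^p$-estimates, the Michael--Simon inequality, and Stampacchia iteration. Haslhofer and Kleiner \cite{Haslhofer-Kleiner1} then found a short proof by contradiction. It rests on Andrews' bound, on their global convergence theorem \cite{Haslhofer-Kleiner2} (which incorporates a local curvature estimate and the convexity estimate), on the strong maximum principle for a viscosity inequality from \cite{Andrews-Langford-McCoy}, and on the classification of asymptotic shrinkers. Their result also covers local and weak solutions, which we do not consider. Langford \cite{Langford1}, \cite{Langford2} adapted both methods to $k$-convex flows, and removed the asymptotic shrinkers from the blow-up argument.

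Of all these tools we keep only the convexity estimate.

\begin{theorem}[Huisken and Sinestrari \cite{Huisken-Sinestrari}]
\label{convexity}
Consider a mean curvature flow of closed immersed hypersurfaces in $\mathbb{R}^{n+1}$ with $H>0$. For every $\varepsilon>0$ there is a constant $K_\varepsilon>0$, determined by $\varepsilon$ and the initial hypersurface, such that $\lambda_1 \geq -\varepsilon \, H - K_\varepsilon$ on $M \times [0,T)$.
\end{theorem}

This is the form in which the estimate is quoted in \cite{Brendle} and \cite{Langford2}; it is trivial for $n=1$. We do not reprove it. It is a statement about immersions, and gives no information on how close two sheets of the hypersurface may come.

Our proof consists in showing that the function
\[Z = (\Lambda H + K) \, Q + B \, (HQ)^{1+\sigma} - \langle F(x,t)-F(y,t),\nu \rangle\]
stays positive for $x \neq y$. Here $Q = \frac{1}{2} \, |F(x,t)-F(y,t)|^2$, the quantities $H$ and $\nu$ are evaluated at $(x,t)$, and $\Lambda H+K$ is any strict upper bound for $\lambda_n$. The exponent $\sigma$ is small and the constant $B$ is large. For $K=B=0$ this is Andrews' function, and the reaction terms in its evolution cancel at a zero. The constant $K$ spoils this cancellation. The superlinear term produces a reaction term of the opposite sign, which prevails unless the chord from $F(x,t)$ to $F(y,t)$ is much shorter than $\frac{1}{H}$. Such a short chord is almost tangential, and then a gradient term prevails instead. Section \ref{calculation} contains the calculation at a zero of $Z$, and Section \ref{auxiliary} contains the choice of constants. The two theorems are read off in Sections \ref{proof.inner} and \ref{proof.outer}.

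Several ideas are borrowed. The two-point function and the use of a reflection to match the two tangent spaces are due to Andrews \cite{Andrews}. The gradient term was found by Brendle \cite{Brendle}, who also used the convexity estimate to stay away from the diagonal. Brendle and Naff \cite{Brendle-Naff} used that term to absorb the errors from a cutoff function, in a pointwise proof of a local, non-sharp estimate. Breaking scale invariance by a small power goes back to Huisken \cite{Huisken}, and nonlinear two-point barriers are familiar from curve shortening flow (see e.g.\ \cite{Andrews-Bryan}). What appears to be new is the term $B \, (HQ)^{1+\sigma}$, and the fact that it yields the sharp constant directly.

\section{A differential inequality for a two-point function}

\label{calculation}

In this section and the next, $\nu$ may be either of the two unit normal fields, and $\lambda_1 \leq \hdots \leq \lambda_n$ are the eigenvalues of $d\nu$. The letter $H$ always denotes the positive mean curvature, so that $\sum_i \lambda_i = \pm H$. The flow enters only through the standard equations
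\begin{equation}
\label{evolution}
(\partial_t - \Delta) F = 0, \qquad (\partial_t - \Delta) \nu = |A|^2 \, \nu, \qquad (\partial_t - \Delta) H = |A|^2 \, H,
\end{equation}
which hold for both choices of $\nu$. For $x \neq y$, we set
\[z = F(x,t)-F(y,t), \quad Q = \tfrac{1}{2} \, |z|^2, \quad N = \langle z,\nu(x,t) \rangle, \quad u = H(x,t) \, Q.\]
Embeddedness gives $u>0$. Let $K \geq 0$, and let $\varphi: (0,\infty) \to (0,\infty)$ be a smooth convex function with $s \, \varphi'(s) \geq \varphi(s)$ for all $s$. We consider the smooth function
\[Z(x,y,t) = K \, Q + \varphi(u) - N.\]
By a \emph{first zero} of $Z$ we mean a point $(\bar{x},\bar{y},\bar{t})$ with $\bar{x} \neq \bar{y}$ and $\bar{t}>0$ such that $Z(\bar{x},\bar{y},\bar{t})=0$ and $Z \geq 0$ for $t \leq \bar{t}$. At such a point, all curvature quantities refer to $(\bar{x},\bar{t})$, and $\varphi,\varphi',\varphi''$ are evaluated at $u$. We fix an orthonormal basis $e_1,\hdots,e_n$ of principal directions at $(\bar{x},\bar{t})$, and put
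\[z_i = \langle z,e_i \rangle, \qquad \kappa = K + H \, \varphi' > 0.\]

\begin{proposition}
\label{first.zero}
At a first zero of $Z$ at which $\lambda_n \leq \kappa$, we have
\[|A|^2 \, (u \, \varphi' - \varphi - KQ) + \frac{1}{Q} \sum_{i=1}^n (\kappa-\lambda_i) \, z_i^2 \leq \varphi'' \, \Big ( H + \frac{|A|+K}{\varphi'} \Big )^2 \, \sum_{i=1}^n z_i^2.\]
\end{proposition}

\textbf{Proof.}
The first derivatives of $Z$ in $x$ vanish, so
\begin{equation}
\label{gradient}
\varphi' \, Q \, \nabla_i H = -(\kappa-\lambda_i) \, z_i.
\end{equation}
The first derivatives in $y$ vanish as well, so the vector $w = \nu - \kappa z$ is normal to the hypersurface at $\bar{y}$.

We first find a reflection which matches the two tangent spaces. Since $Z=0$, we have $N>0$ and $\kappa Q - N = u \, \varphi' - \varphi \geq 0$. Hence
\[|w|^2 = 1 + 2\kappa \, (\kappa Q - N) \geq 1.\]
Also $|w| \leq 1 + \kappa \, |z|$, so we may write $|w| = 1+\kappa \tau$ with $0 \leq \tau \leq |z|$. The vector $\zeta = z + \tau \nu$ satisfies
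\begin{align*}
\langle z,\zeta \rangle - |z|^2 &= \tau N \geq 0, \\
|\zeta|^2 - \langle z,\zeta \rangle &= \tau \, (N+\tau) \geq 0, \\
2 \, \langle z,\zeta \rangle - |\zeta|^2 &= |z|^2 - \tau^2 \geq 0.
\end{align*}
Thus $\zeta \neq 0$, and the number $\beta = 2 \, \langle z,\zeta \rangle / |\zeta|^2$ obeys
\begin{equation}
\label{beta}
1 \leq \beta \leq 2, \qquad \frac{4}{|\zeta|^2} \leq \frac{\beta}{Q}.
\end{equation}
The vectors $|w| \, \nu$ and $w$ have equal length, and their difference is $\kappa \zeta$. They are therefore exchanged by the reflection across $\zeta^\perp$. It follows that the reflected vectors
\[e_i' = e_i - \frac{2 z_i}{|\zeta|^2} \, \zeta\]
form an orthonormal basis of the tangent space at $\bar{y}$.

Take normal coordinates $x_i$ at $\bar{x}$ and $y_i$ at $\bar{y}$, for the metric at time $\bar{t}$, associated with the bases $e_i$ and $e_i'$. Put
\[X_i = \frac{\partial}{\partial x_i} + \frac{\partial}{\partial y_i}, \qquad \mathcal{L} = \frac{\partial}{\partial t} - \sum_{i=1}^n X_i^2.\]
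At the first zero we have $\mathcal{L} Z \leq 0$, and
\[X_i z = \frac{2 z_i}{|\zeta|^2} \, \zeta, \qquad X_i Q = \beta \, z_i, \qquad X_i \nu = \lambda_i \, e_i.\]
At this point, $\mathcal{L}$ acts as $\partial_t-\Delta$ on functions of $(x,t)$ alone and on functions of $(y,t)$ alone. In particular, $\mathcal{L} z = 0$. The equations (\ref{evolution}) and the product rule $\mathcal{L}(fg) = f \, \mathcal{L} g + g \, \mathcal{L} f - 2 \sum_i X_i f \, X_i g$ give
\begin{align*}
\mathcal{L} Q &= -\frac{4}{|\zeta|^2} \sum_{i=1}^n z_i^2, \\
\mathcal{L} N &= |A|^2 \, N - \frac{4}{|\zeta|^2} \sum_{i=1}^n \lambda_i \, z_i^2, \\
\mathcal{L} u &= |A|^2 \, u + H \, \mathcal{L} Q - 2\beta \sum_{i=1}^n z_i \, \nabla_i H.
\end{align*}
We substitute these into $\mathcal{L} Z = K \, \mathcal{L} Q + \varphi' \, \mathcal{L} u - \varphi'' \sum_i (X_i u)^2 - \mathcal{L} N$, and eliminate $\nabla H$ by means of (\ref{gradient}). The result is
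\[0 \geq |A|^2 \, (u \, \varphi' - N) + \Big ( \frac{2\beta}{Q} - \frac{4}{|\zeta|^2} \Big ) \sum_{i=1}^n (\kappa-\lambda_i) \, z_i^2 - \varphi'' \sum_{i=1}^n (X_i u)^2.\]
In the first term, $N = \varphi + KQ$. In the second, the sum is nonnegative, and its coefficient is at least $\frac{1}{Q}$ by (\ref{beta}). For the third, (\ref{gradient}) gives
\[X_i u = Q \, \nabla_i H + \beta H \, z_i = \Big ( (\beta-1) \, H + \frac{\lambda_i - K}{\varphi'} \Big ) \, z_i,\]
where $0 \leq \beta-1 \leq 1$. This proves the proposition.

\section{An auxiliary estimate}

\label{auxiliary}

We now show that an upper bound for $\lambda_n$ implies the same bound for $\frac{N}{Q}$, up to a term of lower order.

\begin{proposition}
\label{barrier}
Let $\Lambda$ and $K$ be positive constants such that $\lambda_n < \Lambda H + K$ on $M \times [0,T)$. Then there are constants $\sigma \in (0,1)$ and $B>0$, determined by $\Lambda$, $K$, and the initial hypersurface, such that
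\[N < (\Lambda H + K) \, Q + B \, (HQ)^{1+\sigma}\]
for all $x \neq y$ and all $t \in [0,T)$.
\end{proposition}

\textbf{Proof.}
By (\ref{evolution}) and the maximum principle, $H \geq H_0$, where $H_0>0$ is the minimum of $H$ at time $0$. Each $\lambda_i$ is at most $(\Lambda + K/H_0) \, H$, and their sum is $\pm H$. Hence there is a constant $L \geq 1$, depending only on $n$, $\Lambda$, $K$, and $H_0$, such that
\begin{equation}
\label{L}
|A| \leq LH, \qquad \Lambda H + K \leq LH, \qquad H + \frac{|A|+K}{\Lambda} \leq LH.
\end{equation}
We put
\[\sigma = \frac{1}{4L^2}, \qquad C_0 = \frac{3KL^2}{\sigma^3}, \qquad \varphi(s) = \Lambda s + B \, s^{1+\sigma}.\]
We must show that $Z>0$ for a suitable $B$.

Let $0 \leq T' < T$. If $y$ lies at a small distance $r$ from $x$, along the geodesic with unit initial velocity $v$, then Taylor's theorem gives $\frac{N}{Q} = \langle d\nu(v),v \rangle + O(r)$, uniformly for $t \leq T'$. Since $\lambda_n < \Lambda H + K$, the diagonal has an open neighborhood $U \subset M \times M$, depending on $T'$ but not on $B$, such that $Z>0$ whenever $(x,y) \in U$, $x \neq y$, and $t \leq T'$. On the compact set $((M \times M) \setminus U) \times [0,T']$, the function $u$ has a positive minimum. Applying this with $T'=0$, we can fix $B$ so large that
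\begin{equation}
\label{B}
Z>0 \text{ at time $0$} \qquad \text{and} \qquad B \, H_0^{1-\sigma} > C_0.
\end{equation}
Applying it with general $T'$, we see that either $Z>0$ at all times, or $Z$ has a first zero.

Suppose that there is a first zero, and let $E = BH \, u^\sigma$ at this point. Then
\[u \, \varphi' - \varphi = \sigma EQ, \qquad \kappa = \Lambda H + K + (1+\sigma) \, E \geq \lambda_n + E,\]
and
\[\varphi' \geq \Lambda, \qquad \varphi'' = \frac{\sigma \, (1+\sigma) \, E}{H^2 Q} \leq \frac{E}{2L^2 H^2 Q}.\]
In view of (\ref{L}), Proposition \ref{first.zero} yields
\begin{equation}
\label{key}
(\sigma E - K) \, |A|^2 \, Q + \frac{E}{2Q} \sum_{i=1}^n z_i^2 \leq 0.
\end{equation}
We use this inequality twice. First, since $|A|>0$, it shows that $E \leq \frac{K}{\sigma} \leq C_0$. As $Z=0$ and $K \leq LH$, it follows that
\[0 < \frac{N}{Q} = \Lambda H + K + E \leq \frac{2LH}{\sigma}.\]
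Second, we insert $\sum_i z_i^2 = 2Q - N^2$ into (\ref{key}) and discard the term $\sigma E \, |A|^2 \, Q$. This gives
\[E \leq K \, |A|^2 \, Q + \frac{E N^2}{2Q} \leq \Big ( KL^2 + \frac{2KL^2}{\sigma^3} \Big ) \, H^2 Q \leq C_0 \, H^2 Q.\]
The two bounds for $E$ imply
\[B \, H^{1-\sigma} \, (H^2 Q)^\sigma = E \leq C_0 \, \min \{1,H^2 Q\} \leq C_0 \, (H^2 Q)^\sigma.\]
Thus $B \, H^{1-\sigma} \leq C_0$, contrary to (\ref{B}). So $Z$ has no first zero, and the proposition is proved. \\

\begin{corollary}
\label{ball}
Under the assumptions of Proposition \ref{barrier}, we have
\[\sup_{y \neq x} \frac{N}{Q} \leq \Lambda H + K + B \, \Big ( \frac{2}{\Lambda^2} \Big )^\sigma \, H^{1-\sigma}\]
at every point $(x,t) \in M \times [0,T)$.
\end{corollary}

\textbf{Proof.}
We need only consider points $y$ with $\frac{N}{Q} \geq \Lambda H$. For these, the inequality $N^2 \leq 2Q$ gives $Q \leq \frac{2}{\Lambda^2 H^2}$. We insert this into the bound $\frac{N}{Q} < \Lambda H + K + B \, H^{1+\sigma} \, Q^\sigma$ from Proposition \ref{barrier}.

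\section{Proof of Theorem \ref{inner}}

\label{proof.inner}

From now on, $\nu$ and $\lambda_i$ have the same meaning as in the introduction. Theorem \ref{convexity} with $\varepsilon = \frac{\delta}{2n}$ gives
\[\lambda_n \leq H - (n-1) \, \lambda_1 < \Big ( 1+\frac{\delta}{2} \Big ) \, H + n K_\varepsilon.\]
Corollary \ref{ball} therefore applies with $\Lambda = 1+\frac{\delta}{2}$ and $K = nK_\varepsilon$. It shows that
\[\mu \leq \Big ( 1+\frac{\delta}{2} \Big ) \, H + K + C \, H^{1-\sigma},\]
where the positive constants $K$, $C$, and $\sigma$ are determined by $\delta$ and the initial hypersurface. Choose $C(\delta)$ so that $K + C \, s^{1-\sigma} \leq \frac{\delta}{2} \, s$ for all $s \geq C(\delta)$. Then $\mu \leq (1+\delta) \, H$ wherever $H \geq C(\delta)$, as claimed.

\section{Proof of Theorem \ref{outer}}

\label{proof.outer}

The largest principal curvature with respect to $-\nu$ is $-\lambda_1$. By Theorem \ref{convexity}, we have $-\lambda_1 < \frac{\delta}{2} \, H + K$ with $K = 2K_{\delta/2}$. Corollary \ref{ball}, applied to the normal $-\nu$ with $\Lambda = \frac{\delta}{2}$, gives
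\[\rho \leq \frac{\delta}{2} \, H + K + C \, H^{1-\sigma}.\]
The positive constants $K$, $C$, and $\sigma$ are again determined by $\delta$ and the initial hypersurface. Choosing $C(\delta)$ as before, we obtain $\rho \leq \delta \, H$ wherever $H \geq C(\delta)$.

\end{document}
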